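# The Hilbert scheme along determinantal schemes defined by minors of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the normal module of a determinantal ideal. This proves the conjectures of Kleppe and Miró-Roig on the dimension of the determinantal locus and on its being a generically smooth component of the Hilbert scheme. We then go beyond the conjectured range. For matrices with entries of positive degree and codimension at least two, we find the dimension of the locus for all positive-dimensional schemes. We decide the component question completely in dimension at least two, and prove it for curves of corank at least four.

## 1. Introduction

Let $k$ be algebraically closed of characteristic zero and let $R=k[x_0,\dots,x_n]$, with irrelevant ideal $\mathfrak m$. Consider a homogeneous matrix
$$\varphi:E=\bigoplus_{j=1}^qR(-a_j)\longrightarrow F=\bigoplus_{i=1}^pR(-b_i),\qquad a_1\le\dots\le a_q,\quad b_1\le\dots\le b_p .$$
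Fix $1\le s<\min(p,q)$ and put
$$I=I_{s+1}(\varphi),\quad J=I_s(\varphi),\quad A=R/I,\quad X=\operatorname{Proj}A,\quad M=\operatorname{coker}\varphi,$$
$$r=p-s,\qquad d=q-p,\qquad g=r(r+d),\qquad \ell=\sum a_j-\sum b_i .$$

We assume $n>g$. Let $\mathcal U\subset\operatorname{Hom}(E,F)_0$ be the open set where $\operatorname{ht}I=g$, so that $\dim X=n-g\ge1$. The minors define a morphism $\rho:\mathcal U\to\operatorname{Hilb}(\mathbb P^n)$. Its image $W$ is the locus $W(\underline b;\underline a;r)$ of [KM], where $t=p$ and $c=d+1$.

After transposing, **we assume $p\le q$ unless stated otherwise**.

### Previous results

Ellingsrud [E] settled codimension two. For maximal minors ($r=1$, $d\ge1$), Kleppe [K] and Faenzi–Fania [FF] computed $\dim W$ and proved that $\overline W$ is a generically smooth component when $\dim X\ge2$. Submaximal minors of square matrices were treated under numerical restrictions in [KM09]. For a matrix of indeterminates, rigidity and the depth of the normal module are classical; see Svanes [S] and Bruns–Vetter [BV, §15].

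For arbitrary minors, the best results I know are those of Kleppe and Miró-Roig [KM]. Their main Theorems 5.5, 6.14 and 7.1 are conditional. They require a deformation property of the matrix with one column deleted, together with a condition on a Hom or Ext group. The component statement is obtained unconditionally for linear matrices with $n+1\ge pq$, for matrices with large gaps between certain column degrees, and in computed examples. The general statements are their Conjectures 6.19, 7.11 and 10.5.

### New results

Set
$$N(\varphi)=\operatorname{coker}\varphi\otimes\operatorname{coker}\varphi^*\otimes A,\qquad 
\varepsilon=\begin{cases}0&d=1,\\1&d\ge2,\\2&d=0.\end{cases}$$

**Theorem A.** *Let $\varphi\in\mathcal U$ be any matrix with $\operatorname{depth}_JA\ge\varepsilon+2$.*

1. *$\operatorname{Hom}_R(I,A)\cong N(\varphi)$. If $J\neq R$, this module has depth $\dim A-\varepsilon$.*
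2. *Every deformation of $X\subset\mathbb P^n$ comes from deforming $\varphi$. The Hilbert scheme is smooth at $[X]$, and $W$ contains a neighbourhood of $[X]$.*

This implies Conjecture 7.11 of [KM], and it needs neither generality of $\varphi$ nor any assumption on the degrees. That conjecture excludes all curves, and all surfaces defined by square matrices. The next theorem addresses these cases.

**Theorem B.** *Suppose $a_1>b_p$ and $g\ge2$.*

1. *Let $\dim X\ge2$. Then $\overline W$ fails to be a generically smooth component if and only if $\dim X=2$, $p=q$ and $\deg\det\varphi=4$.*
2. *Let $\dim X=1$. Then $\overline W$ is a generically smooth component if $d=1$, if $d\ge2$ and $r\ge3$, or if $d=0$ and $r\ge4$. Neither bound on $r$ can be lowered.*

*In all the positive cases, every deformation of a general $X$ comes from deforming its matrix.*

The exceptions in (1) are the three families of surfaces found by computer in [KM, Example 7.13(iv)–(vi)]. Thus there are no others.

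For the dimension, define
$$K(u,v)=\sum_{\substack{S\subset\{1,\dots,p\}\\|S|=r}}\Big(\sum_{i\in S}u_i\Big)\Big(\sum_{j=1}^q v_j^{-1}-\sum_{i\notin S}u_i^{-1}\Big)\frac{\prod_{i\in S}\prod_{j=1}^q(1-v_j/u_i)}{\prod_{i\in S}\prod_{i'\notin S}(1-u_{i'}/u_i)} .$$
We shall see that this is a Laurent polynomial. Substitute $u_i=z^{b_i}$ and $v_j=z^{a_j}$ in it, write the result as $\sum c_mz^m$, and put
$$\omega=\sum_{m\le0}c_m\binom{n-m}{n}.$$

**Theorem C.** *Suppose $a_1>b_p$ and that $X$ is not a plane curve. Then $\dim W=\omega$, with exactly one exception: for the $2\times2$ minors of a linear $3\times3$ matrix in $\mathbb P^5$, one has $\dim W=\omega-1$.*

To compare with [KM], write $\hom$ for the dimension of the space of degree-zero maps, and put
$$\lambda_c=\hom(E,F)+\hom(F,E)-\hom(E,E)-\hom(F,F)+1 .$$
Let $K_3,\dots,K_c$ be the integers defined in [KM, (3.1)]. Let $M^{(j)}$ and $I^{(j)}$ be the cokernel and the ideal of $(s+1)$-minors of the first $j$ columns of a general $\varphi$. Put $\kappa=\sum_{j=s+2}^q\dim (I^{(j)}M^{(j)})_{a_j}$.

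**Corollary D.** *Suppose $a_1>b_p$, and allow $p>q$.*

1. *If $b_r-b_1<\sum_{i=1}^s(a_i-b_{r+i})$, then $\omega=\lambda_c+K_3+\dots+K_c-\kappa$.*
2. *If $a_q-b_1<\sum_{i=1}^{s+1}(a_i-b_{r+i-1})$, then $\omega=\lambda_c$.*

*Hence Conjectures 6.19, 10.2, 10.3 and 10.5 of [KM] hold.*

We also obtain their Conjecture 7.15(i) in codimension at least two (Remark 3.3). We do not treat the auxiliary Conjecture 7.15(ii). For the curves not covered by Theorem B we give an exact criterion (Proposition 3.2), but not a numerical classification.

The proofs compute on the generic matrix by the Kempf–Lascoux–Weyman method [W] and then specialize. The idea of transferring deformation theory from a generic model by Tor-independent base change appears in Buchweitz's thesis [Bu].

We use the following standard facts [BV]. Generic determinantal ideals are prime and perfect. Their resolutions stay exact under any specialization of the same grade. In particular, $A$ is Cohen–Macaulay and deforming $\varphi$ deforms $A$ flatly. If $a_1>b_p$ and $\varphi$ is general, then
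$$\operatorname{ht}I_m(\varphi)=\min\{n+1,(p-m+1)(q-m+1)\}.\tag{1}$$

## 2. The generic matrix

Let $\Phi=(x_{ij})$ be the generic matrix over $P=k[x_{ij}]$. All constructions respect the row and column multigrading, hence also the grading $\deg x_{ij}=a_j-b_i$. We also write $E,F$ for the graded vector spaces of generators. Put
$$B=P/I_{s+1}(\Phi),\qquad\mathsf J=I_s(\Phi),\qquad\mathsf M=\operatorname{coker}\Phi\otimes B,\qquad\mathsf N=N(\Phi).$$
Before Proposition 2.4 we allow $p>q$, and also $s=0$, with $\mathsf J=P$.

Let $G$ be the Grassmannian of rank $r$ quotients of $F$, with tautological sequence $0\to U\to F\to Q\to0$. Let $Z\subset G\times\operatorname{Spec}P$ be the zero scheme of $E\to Q$. It is the total space of $\mathcal Hom(E,U)$. The map $Z\to\operatorname{Spec}B$ is proper, and is an isomorphism off $V(\mathsf J)$.

For a bundle $V$ on $G$, Cauchy's formula gives
$$H^i(Z,V)=\bigoplus_\nu S_\nu E\otimes H^i(G,V\otimes S_\nu U^*),\tag{2}$$
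where $\nu$ runs over partitions with at most $s$ rows. Adjunction shows that the relative canonical bundle of $Z$ over $\operatorname{Spec}P$ is $(\det Q)^d\otimes(\det F\otimes\det E^*)^r$. So for a bounded complex $\mathcal V$ of bundles on $Z$, Grothendieck duality gives
$$R\operatorname{Hom}_P(R\Gamma(Z,\mathcal V),P)\cong R\Gamma\big(Z,\mathcal V^*\otimes(\det Q)^d\big)(r\ell)[-g].\tag{3}$$

We need three cases of Bott's theorem for $S_\alpha Q\otimes S_\beta U$ on $G$ [W, §4.1].

- If $\alpha_r\ge\beta_1$, the only cohomology is $H^0=S_{(\alpha,\beta)}F$.
- If $\alpha_r=\beta_1-1$, there is no cohomology.
- If $\alpha_r=\beta_1-2$, the only cohomology is $H^1=S_{(\alpha_1,\dots,\alpha_{r-1},\alpha_r+1,\beta_1-1,\beta_2,\dots)}F$. This is read as zero if the weight is not nonincreasing.

The summands $S_\beta U$ of $S_\nu U^*$ and of $S_\nu U^*\otimes U^*$ have $\beta_1\le0$. Those of $S_\nu U^*\otimes U$ have $\beta_1\le1$. By (2), this proves the following.

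**Lemma 2.1.** *If $\alpha_r\ge-1$, then $S_\alpha Q$ and $S_\alpha Q\otimes U^*$ have no higher cohomology on $Z$, and $H^i(Z,S_\alpha Q\otimes U)=0$ for $i\ge2$. If $\alpha_r\ge0$, the last group also vanishes for $i=1$.* ∎

**Lemma 2.2.** *For a partition $\alpha$ with at most $r$ rows, the natural map $S_\alpha\mathsf M\to H^0(Z,S_\alpha Q)$ of $B$-modules is an isomorphism.*

*Proof.* Let $T$ be a vector space of dimension $r$. The ring $\operatorname{Sym}_B(\mathsf M\otimes T)$ defines the scheme of complexes $E\to F\to T^*$ whose first map has rank at most $s$.

De Concini and Strickland [DS] proved that the scheme of complexes with ranks at most $s$ and $r$, where $s+r\le\dim F$, is a normal variety. Here the scheme is defined by the entries of the composition and by the appropriate minors.

The total space of $\mathcal Hom(Q,T^*)$ over $Z$ maps properly and birationally onto this variety. Therefore
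$$\operatorname{Sym}_B(\mathsf M\otimes T)=H^0(Z,\operatorname{Sym}(Q\otimes T)).$$
Now take $GL(T)$-isotypic components. ∎

**Lemma 2.3.** *We have $\mathsf N\cong R\Gamma(Z,[Q\otimes U^*\to Q\otimes E^*])$, with the complex in degrees $-1,0$. With $\mathsf T=H^0(Z,Q\otimes U^*)$, there are exact sequences*
$$0\to H^0(Z,Q\otimes Q^*)\to\mathsf M\otimes F^*\to\mathsf T\to0,\qquad 0\to\mathsf T\to\mathsf M\otimes E^*\to\mathsf N\to0.\tag{4}$$

*Proof.* Tensor $0\to Q^*\to F^*\to U^*\to0$ with $Q$. Lemmas 2.1 and 2.2 then give the first sequence.

The map $U^*\to E^*$ is generically injective, hence injective. So $\mathsf T\to\mathsf M\otimes E^*$ is injective. By the first sequence, its cokernel is $\mathsf M\otimes\operatorname{coker}\Phi^*=\mathsf N$. Neither term of the complex has higher cohomology. ∎

**Proposition 2.4.** *Let $d\ge0$ and $s\ge1$. The only nonzero modules $\operatorname{Ext}^i_P(\mathsf N,P)$ with $i>g$ are*
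$$\operatorname{Ext}^{g+1}_P(\mathsf N,P)=S_\lambda\mathsf M(r\ell)\quad(d\ge2),\qquad \operatorname{Ext}^{g+2}_P(\mathsf N,P)=(P/\mathsf J)(r\ell)\quad(d=0),$$
*where $\lambda=(d^{\,r-1},d-1,1)$. In particular $\operatorname{pd}_P\mathsf N=g+\varepsilon$.*

*Proof.* Put $\alpha=(d^{\,r-1},d-1)$ and $V=S_\alpha Q=Q^*\otimes(\det Q)^d$. By (3), $\operatorname{Ext}^{g+i}_P(\mathsf N,P)(-r\ell)$ is the $i$-th hypercohomology of $[V\otimes E\to V\otimes U]$, placed in degrees $0,1$. By Lemma 2.1 it vanishes for $i>2$ and equals $H^1(Z,V\otimes U)$ for $i=2$. For $i=1$ it equals
$$D=\operatorname{coker}\big(H^0(Z,V\otimes E)\to H^0(Z,V\otimes U)\big).$$

*Case $d\ge1$.* Here $H^1(Z,V\otimes U)=0$. The tautological sequence and Lemma 2.2 give
$$D=\ker\big(S_\alpha\mathsf M\otimes\mathsf M\to H^0(Z,S_\alpha Q\otimes Q)\big).$$
Decompose both sides by Pieri's rule. By Lemma 2.2 the map is bijective on the summands with at most $r$ rows. It kills any summand with $r+1$ rows. There is no such summand if $d=1$, and there is exactly one, $S_\lambda\mathsf M$, if $d\ge2$.

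*Case $d=0$.* By Bott's theorem, only terms with $\nu_s\ge1$ in (2) contribute to $H^0(Z,Q^*\otimes U)$. These terms form the ideal $\mathcal J\subset\operatorname{Sym}(E\otimes U^*)$ of maximal minors of $E\to U$. By Cramer's rule, $\mathcal J\otimes U$ lies in the image of $\operatorname{Sym}(E\otimes U^*)\otimes E$. This map of bundles on $G$ comes from a map of $GL_s$-representations, so it has a section over $\mathcal J\otimes U$. Hence $D=0$.

Bott's theorem also gives
$$H^1(Z,Q^*\otimes U)=\bigoplus_{\nu_s=0}S_\nu E\otimes S_\nu F^*,$$
which is the character of $P/\mathsf J$. Since $H^1(Z,Q^*\otimes F)=0$, this module is a quotient of
$$H^0(Z,Q\otimes Q^*)=B\oplus\bigoplus_{\nu_s\ge1}S_\nu E\otimes S_{(1,0,\dots,0,-1,-\nu_s,\dots,-\nu_1)}F.\tag{5}$$
The second summand is the traceless part, and is absent if $r=1$. By $GL(E)$-equivariance, both this summand and $\mathsf JB$ map to zero. So $P/\mathsf J$ surjects onto $H^1(Z,Q^*\otimes U)$. The characters agree, so the map is bijective. ∎

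## 3. Specialization and the proof of Theorem A

Let $\varphi\in\mathcal U$, and make $R$ a $P$-algebra by $\Phi\mapsto\varphi$. Throughout this section assume $h:=\operatorname{depth}_JA\ge2$. Thus $\operatorname{ht}J=g+h$, with $h=\infty$ if $J=R$.

**Lemma 3.1.** *Let $\mathsf L$ be a finitely generated multigraded $B$-module, locally free off $V(\mathsf J)$, with $\operatorname{pd}_P\mathsf L\le g+2$. Then $\operatorname{Tor}^P_i(\mathsf L,R)=0$ for $i>0$.*

*Proof.* This holds for $B$ by perfection. So the Tor modules of $\mathsf L$ are supported on $V(J)$. They are the homology of a free $R$-complex of length at most $g+2\le\operatorname{grade}J$. The Peskine–Szpiro acyclicity lemma shows that they vanish. ∎

Write $N=N(\varphi)=\mathsf N\otimes_PR$. By the lemma, the resolution of $\mathsf N$ specializes to a resolution of $N$. Therefore
$$\operatorname{depth}_JN\ge h-\varepsilon,\tag{6}$$
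and $R\operatorname{Hom}_R(N,R)=R\operatorname{Hom}_P(\mathsf N,P)\otimes^L_PR$. For $\varepsilon>0$, Proposition 2.4 now gives
$$\operatorname{Ext}^i_R(N,R)=\operatorname{Tor}^P_{g+\varepsilon-i}\big(\operatorname{Ext}_P^{g+\varepsilon}(\mathsf N,P),R\big)\qquad(i>g).\tag{7}$$

Let $\theta:\operatorname{Hom}(E,F)\to\operatorname{Hom}_R(I,A)$ send $\eta$ to the class of the first-order deformation $I_{s+1}(\varphi+\tau\eta)$, where $\tau^2=0$.

Near a point of $\operatorname{Spec}A\setminus V(J)$ we can write $\varphi=\operatorname{diag}(1_s,\psi)$. The $g$ entries of $\psi$ form a regular sequence generating $I$. There, both $\theta$ and the natural surjection $\operatorname{Hom}(E,F)\to N$ send $\eta$ to its lower right block modulo $I$.

Since $h\ge2$, we have $\operatorname{depth}_J\operatorname{Hom}_R(I,A)\ge2$. It follows that $\theta$ factors through a map $\bar\theta$ on $N$, that $\bar\theta$ is bijective off $V(J)$, and that
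$$0\to H^0_J(N)\to N\xrightarrow{\ \bar\theta\ }\operatorname{Hom}_R(I,A)\to H^1_J(N)\to0\tag{8}$$
is exact. Since $\operatorname{depth}A\ge2$, the tangent space of the Hilbert scheme at $[X]$ is $\operatorname{Hom}_R(I,A)_0$. The differential of $\rho$ is $\theta_0$.

**Proof of Theorem A.** By (6) and (8), $\bar\theta$ is bijective. We have $\operatorname{pd}_RN\le g+\varepsilon$. Equality is automatic for $\varepsilon=0$. For $\varepsilon>0$ and $J\ne R$ it follows from (7), because $R/J\ne0$ and $M$ needs at least $r+1$ generators. This proves (1).

The source of $\rho$ is smooth, and its differential at $\varphi$ is surjective. Hence $\rho$ is smooth at $\varphi$ and the Hilbert scheme is smooth at $[X]$ (EGA IV, 17.11.1). Smooth morphisms are open and have the infinitesimal lifting property. This proves (2). ∎

**From now on, $a_1>b_p$ and $\varphi$ is general.** By (1),
$$h=\min\{\dim X+1,\,2r+d+1\}\ge2.$$
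By generic smoothness, $\dim W=\operatorname{rank}\bar\theta_0$. So $\overline W$ is a generically smooth component if and only if $\bar\theta_0$ is surjective. In that case $\rho$ is smooth at $\varphi$, as above.

**Proposition 3.2.** *Let $g\ge2$ and $\sigma=r\ell-n-1$. The map $\bar\theta_0$ is bijective outside the following three cases, in which its kernel and cokernel are as shown.*

| Case | Dual of kernel | Dual of cokernel |
|---|---|---|
| $d\ge2$, $\dim X=1$ | $0$ | $(S_\lambda M\otimes A)_\sigma$ |
| $d=0$, $\dim X=2$ | $0$ | $(R/J)_\sigma$ |
| $d=0$, $\dim X=1$ | $(R/J)_\sigma$ | $\operatorname{Tor}_1^P(P/\mathsf J,R)_\sigma$ |

*Proof.* Outside these cases $h\ge\varepsilon+2$. In these cases $J$ is $\mathfrak m$-primary. Combine (7) and (8) with local duality, $H^i_{\mathfrak m}(N)_0^*=\operatorname{Ext}_R^{n+1-i}(N,R)_{-n-1}$. ∎

**Remark 3.3.** For $g\ge2$, Theorem A proves [KM, Conjecture 7.15(i)] except when $d=0$ and $\dim A=3$. There the conjecture predicts that $\operatorname{Hom}_R(I,A)$ has depth $2$.

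By (7) and (8), its second local cohomology is dual, up to shift, to $\operatorname{Tor}_1^P(P/\mathsf J,R)$. This is the first Koszul homology of the elements $x_{ij}-\varphi_{ij}$ on $(P/\mathsf J)\otimes_kR$. If it vanished, all higher Koszul homology would vanish too. Then $\operatorname{pd}_RR/J=(r+1)^2>r^2+3=n+1$, which is impossible. So the depth is $2$.

## 4. Square matrices: the space $(R/J)_\sigma$

In this section $p=q$ and $r\ge2$. Thus $\ell=\deg\det\varphi\ge p\ge r+1$.

**Lemma 4.1.** *If $n+1<(r+1)^2$, then $(R/J)_m=0$ for $m>\frac12(r+1)(\ell-r-1)$.*

*Proof.* We use two published results.

(a) For $s\ge2$, the ideal of $s$-minors of a generic square matrix has an initial ideal $\mathfrak a$ that is the Stanley–Reisner ideal of the join of a simplex and an $\mathbb F_2$-homology sphere. This is Soll–Welker [SW, Theorem 10 and Lemma 18], together with the proof of their Conjecture 13 by Rubey–Stump [RS]. For $s=1$ we take $\mathfrak a=\mathsf J$.

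(b) In characteristic zero, a general linear Artinian reduction of the Stanley–Reisner ring of an $\mathbb F_2$-homology sphere has the hard Lefschetz property. This form of the theorem of Adiprasito and Papadakis–Petrotou follows from Karu–Xiao [KX, Theorem 1.3].

Recall also Stanley's criterion: a Stanley–Reisner ring over $\mathbb F_2$ is Gorenstein exactly when the complex is a join as in (a).

In $\mathfrak a$, replace each $x_{ij}$ by a product of $a_j-b_i$ new variables of degree one. This substitution is flat with complete intersection fibres. So the new squarefree ideal again has a Gorenstein quotient over $\mathbb F_2$. It has the same codimension $(r+1)^2$ and the same Hilbert series numerator as $\mathsf J$.

By (3), with $s-1$ in place of $s$, the resolution of $P/\mathsf J$ is self-dual and ends in $P(-(r+1)\ell)$. Thus a linear Artinian reduction of the new ring has socle degree $(r+1)\ell-(r+1)^2$. By (b), factoring out one more general linear form kills all degrees above half of this number.

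At that point $(r+1)^2-1\ge n+1$ variables remain. Hence there is a graded homomorphism $\psi:P\to R$ with $(R/\psi(\mathfrak a)R)_m=0$.

Choose integer weights $w_{ij}$ with $\operatorname{in}_w\mathsf J=\mathfrak a$, and put $\psi_t(x_{ij})=t^{-w_{ij}}\psi(x_{ij})$. After rescaling, the images under $\psi_t$ of a Gröbner basis of $\mathsf J$ specialize at $t=0$ to generators of $\psi(\mathfrak a)R$. Generating $R_m$ is an open condition. So it holds for the minors of a general $\psi_t$, and hence for those of a general $\varphi$. ∎

**Proposition 4.2.** *If $\dim X=1$, then $(R/J)_\sigma=0$ unless $\ell=3$, in which case it is $k$. If $\dim X=2$, then $(R/J)_\sigma\neq0$ if and only if $\ell=4$.*

*Proof.* Here $n+1=r^2+1+\dim X<(r+1)^2$. Lemma 4.1 gives vanishing whenever
$$(r-1)(\ell-r-1)>2(\dim X+1-r).$$
For curves this leaves only $(r,\ell)=(2,3)$, where $\sigma=0$.

For surfaces it leaves $(r,\ell)=(2,3),(3,4),(2,4),(2,5)$, with $\sigma=-1,0,1,3$ respectively. The first space is zero and the second is nonzero. In the third case $R$ has seven variables and $J$ contains at most six independent linear forms, so the space is nonzero.

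It remains to treat $r=2$, $\ell=5$. For each degree matrix, we need one $\varphi$ in seven variables such that $J$ contains all cubics. We work up to transposition.

**Case $p=3$.** Here $J$ is generated by the entries. There are three degree matrices: all rows $(1,1,3)$; all rows $(1,2,2)$; or rows $(2,2,3),(1,1,2),(1,1,2)$. Modulo the linear entries, there remain $1$, $4$ and $3$ variables respectively. Among the other entries take, respectively,
$$x_1^3;\qquad x_1^2,x_2^2,x_3^2,x_4^2,x_1x_2,x_3x_4;\qquad x_1^2,x_2^2,x_3^2,x_1x_2 .$$

**Case $p=4$.** There are three linear columns and one quadratic column $v$. The $2$-minors of the linear part define a general linear section $\Gamma\subset\mathbb P^6$ of $\mathbb P^3\times\mathbb P^2\subset\mathbb P^{11}$. It consists of ten reduced points $\xi_i\otimes\zeta_i$, with Hilbert function $1,7,10,10,\dots$. So the values $v_i\in k^4$ of $v$ at these points can be prescribed freely. We need the ten vectors $(\xi_i\wedge v_i)\otimes\zeta_i$ to be independent.

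Any two of the $\xi_i$, and any three of the $\zeta_i$, are independent. Indeed, no three points of $\Gamma$ are collinear, because $\Gamma$ is cut out by quadrics. The offending triples in $\mathbb P^3\times\mathbb P^2$ form a family of dimension less than $15$, whereas containing a given noncollinear triple imposes $15$ conditions on the $\mathbb P^6$.

Consequently, any three of the $3$-dimensional spaces $L_i=(\xi_i\wedge k^4)\otimes\zeta_i$ have a direct sum. A fourth is not contained in that sum, since the spaces $\xi_i\wedge k^4$ are distinct. So any $m\le10$ of the $L_i$ span a space of dimension at least $m$. By Rado's theorem [R], this is exactly the condition for the $L_i$ to have independent representatives.

**Case $p=5$.** Take variables $x,z,w,y_2,y_3,u_2,u_3$ and the matrix
$$\begin{pmatrix}x&y_1&z&0&0\\u_1&x&y_2&z&0\\w&u_2&0&y_3&z\\0&w&u_3&x&y_4\\0&0&w&u_4&x\end{pmatrix},\qquad
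\begin{aligned}y_1&=y_2+y_3,&y_4&=y_2+2y_3,\\u_1&=u_2+u_3,&u_4&=u_2-u_3.\end{aligned}$$
Put $Y=\langle y_2,y_3\rangle$ and $Y'=\langle u_2,u_3\rangle$. Give $z,Y,x,Y',w$ the weights $2,1,0,-1,-2$. Write $123/245$ for the minor on rows $1,2,3$ and columns $2,4,5$.

In each line of the table, the listed minors span the listed cubics modulo the previous lines.

| Minors | Cubics obtained |
|---|---|
| 123/345, 123/245, 124/345, 123/145 | $z^3,\ z^2Y,\ z^2x$ |
| 123/235, 124/245, 134/345 | $zY^2$ |
| 124/145, 125/245 | $xzY$ |
| 123/135, 135/345 | $z^2Y'$ |
| 123/234, 124/235, 134/245, 234/345 | $Y^3$ |
| 125/145 | $x^2z$ |
| 125/235, 134/145, 123/125, 145/345 | $xy_1y_2,\ xy_3y_4,\ zy_1u_1,\ zy_4u_4$ |
| 124/234, 234/245, 134/235 | $z^2w,\ zy_1u_3,\ zy_4u_2$, hence $zYY'$ |
| 124/135 | $xy_2y_4$, hence $xY^2$ |
| 125/135, 124/134, 135/145, 235/245 | $xzY',\ x^2Y$ |
| 135/235, 134/135 | $zwY$ |
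| 124/125, 234/145, 123/124 | $u_1Y^2$ |
| 145/245, 125/234, 245/345 | $u_4Y^2$ |

So $J$ contains all cubics of positive weight. This used only that the $y_i$ are pairwise independent and that the $u_i$ are pairwise independent. Transposition therefore gives all cubics of negative weight.

In weight zero, the minors 135/135, 134/134 and 235/235 give $xzw$, $xy_3u_3$ and $xy_2u_2$. Modulo these, the minors 125/125, 145/145, 125/134 and 235/145 are
$$x^3-xy_1u_1,\qquad x^3-xy_4u_4,\qquad xy_2u_4-zu_1u_4,\qquad xy_3u_1-zu_1u_4.$$
Their differences give $x(2y_2u_3-y_3u_2)$ and $x(y_2u_3+y_3u_2)$. Hence $J$ contains $xYY'$, $x^3$ and $zu_1u_4$. The minor 134/125 then gives $wy_1y_4$.

What remains is the $4$-dimensional space $(wY^2\oplus zY'^2)/\langle wy_1y_4,zu_1u_4\rangle$. Identify it with $k^4$ by evaluating the coefficient of $w$ at $(y_2,y_3)=(1,-1),(2,-1)$ and the coefficient of $z$ at $(u_2,u_3)=(1,-1),(1,1)$. Up to sign, the minors 123/123, 345/345, 135/234 and 234/135 reduce to
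$$wy_1y_2+zu_1u_2,\quad wy_3y_4+zu_3u_4,\quad wy_1y_3+zu_2u_4,\quad wy_2y_4+zu_1u_3 .$$
Their images are $(0,2,0,2)$, $(1,0,-2,0)$, $(0,-1,2,0)$ and $(-1,0,0,2)$, which are independent. ∎

## 5. Two vanishing results for curves

In the next lemma the assumption $n>g$ is dropped.

**Lemma 5.1.** *Fix $r\ge1$. Let $\varphi$ be a general $p\times q$ matrix with $d=q-p\ge0$, $b_1\ge0$ and $a_1>b_p$, in at most $g'=r(r+d+1)$ variables. Let $\mu$ be a partition with $r+1$ rows, $\mu_1\le d$ and $|\mu|\le rd$. Then $(S_\mu M)_m=0$ for $m>r\ell-g'$.*

*Proof.* We use induction on $p$. If $p\le r$, then $S_\mu M=0$. So let $s=p-r\ge1$.

Subtracting $b_1$ from all $a_j$ and $b_i$ lowers the degrees in $S_\mu M$ by $|\mu|b_1$. It lowers $r\ell$ by $rdb_1\ge|\mu|b_1$. We may therefore assume $b_1=0$.

The ideal $I_s(\varphi)$ kills $\bigwedge^{r+1}M$. To see this, take $e\in\bigwedge^sE$ and $f\in\bigwedge^{r+1}F$, and contract the identity $\varphi(e)\wedge f=0$ with an element of $\bigwedge^sF^*$. Since $S_\mu M$ is a quotient of $\bigwedge^{r+1}M\otimes M^{\otimes(|\mu|-r-1)}$, it is also killed by $I_s(\varphi)$.

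Delete the first row to obtain $\varphi'$, with cokernel $M'$. Its invariants are $d'=d+1$ and $\ell'=\ell$. Filter $S_\mu M$ by the powers of the first generator of $M$. The associated graded module is a quotient of $S_\mu(R\oplus M')$, which is a direct sum of modules $S_\nu M'$ with $\nu\subset\mu$. It thus suffices to prove the bound for each
$$L=S_\nu M'\otimes R/I_s(\varphi').$$

If $\nu$ has $r+1$ rows, apply the induction hypothesis.

Otherwise put $\nu^c=(d'-\nu_r,\dots,d'-\nu_1)$. Apply Lemmas 2.1, 2.2 and formula (3) to the generic $(p-1)\times q$ matrix with rank bound $s-1$. They show that the generic version of $L$ is perfect of grade $g'$, and that its $\operatorname{Ext}^{g'}$ is $S_{\nu^c}\mathsf M'(r\ell)$. This Ext module lives in degrees $\ge-r\ell$.

Lift $\varphi'$ to a general matrix over a polynomial ring $\tilde R$ in exactly $g'$ variables. The corresponding module $\tilde L$ surjects onto $L$. It has finite length by (1), so the generic resolution specializes to a resolution of $\tilde L$. Hence
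$$\tilde L_m^*=\operatorname{Ext}^{g'}_{\tilde R}(\tilde L,\tilde R)_{-m-g'}=0\qquad\text{for }m>r\ell-g'.\qquad∎$$

**Lemma 5.2.** *If $d=0$, $\dim X=1$ and $r\ge4$, then $\operatorname{Tor}_1^P(P/\mathsf J,R)_\sigma=0$.*

*Proof.* Normalize $b_1=0$ and put $a=a_q>0$. Let $\Phi':E\to F'$ be $\Phi$ without its first row. Let $\Phi'':E''\to F'$ be $\Phi'$ without its last column. Put
$$B'=P/I_s(\Phi'),\qquad\mathsf K=\ker(E\otimes B'\to F'\otimes B').$$

*Step 1: reduction.* The first row of $\Phi$ defines a degree-zero map $\mathsf K\to B'$. Its image contains $\mathsf JB'$ by Laplace expansion. The image is also contained in $\mathsf JB'$, because $\mathsf J$ is prime and, at a general point of $V(\mathsf J)$, the first row is a combination of the other rows. The sequence $0\to\mathsf JB'\to B'\to P/\mathsf J\to0$ therefore reduces the lemma to
$$\operatorname{Tor}_1^P(B',R)_\sigma=0\qquad\text{and}\qquad(\mathsf K\otimes R)_\sigma=0.\tag{9}$$

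Let $U,Q$ now be the tautological bundles, of ranks $s-1$ and $r$, on the Grassmannian of $F'$. Let $Z'\subset Z''$ be the varieties of Section 2 for $\Phi'$ and $\Phi''$, taken over $P$. Then $Z'$ is the zero scheme in $Z''$ of a regular section of $Q(a)$, given by the last column.

By Lemmas 2.1 and 2.2, $R\Gamma(Z',U)$ is the image of $E\otimes B'$ in $F'\otimes B'$. So $\mathsf K=R\Gamma(Z',[E\to U])$, with the complex in degrees $0,1$. Put
$$\mathcal V_0=\mathcal O,\qquad \mathcal V_1=[E''\to U],\qquad C_e=R\Gamma(Z',\mathcal V_e)\otimes_P^LR\quad(e=0,1).$$
Then $C_0=B'\otimes^L_PR$, and there is a triangle $C_1\to\mathsf K\otimes_P^LR\to C_0(-a)$. Thus (9) follows from
$$H^{-1}(C_0)_\sigma=H^0(C_1)_\sigma=H^0(C_0)_{\sigma-a}=0.\tag{10}$$

*Step 2: the dual of $C_e$.* Put $\mathsf L_{j,e}=R\Gamma(Z'',\bigwedge^jQ\otimes\mathcal V_e^*)$. By Lemma 2.1 and the injectivity of $U^*\to E''^*$, this is a module. By Lemma 2.2 it lives in degrees $\ge-ea$.

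By (3), its dual is, up to twist, $R\Gamma(Z'',\bigwedge^jQ^*\otimes\mathcal V_e)[-g]$. So $\operatorname{pd}_P\mathsf L_{j,e}\le g+2$ by Lemma 2.1. It is locally free over $P/I_s(\Phi'')$ off $V(I_{s-1}(\Phi''))$. By (1), Lemma 3.1 applies to $\varphi''$ and shows that $\mathsf L_{j,e}$ has no higher Tor with $R$.

Now resolve $\mathcal O_{Z'}$ by the Koszul complex on $Z''$ and apply (3), noting that $\deg\det\Phi''=\ell-a$. This shows that $R\operatorname{Hom}_R(C_e,R)$ has a finite filtration with factors
$$(\mathsf L_{j,e}\otimes R)\big(r\ell+(j-r)a\big)[-g-j],\qquad0\le j\le r.$$

*Step 3: degrees.* By (1), $I_s(\varphi')$ is $\mathfrak m$-primary, so $C_e$ has cohomology of finite length. Since $n+1=g+2$, local duality shows that $H^{-i}(C_e)_m^*$ is a subquotient of
$$(\mathsf L_{i+2,e}\otimes R)_{\sigma-m+(i+2-r)a}.$$
It therefore vanishes for $m>\sigma-(r-i-2-e)a$. For $r\ge4$ this includes all three groups in (10). ∎

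## 6. Proofs of Theorems B and C and Corollary D

**Proof of Theorem B.** Part (1) follows from Propositions 3.2 and 4.2.

For part (2), the case $d=1$ is Theorem A. The case $d=0$ follows from Proposition 3.2 and Lemma 5.2.

Let $d\ge2$ and $r\ge3$, and normalize $b_1=0$. We have $n+1=g+2\le g+r=g'$ and $|\lambda|=rd$. Also $\sigma=r\ell-g-2>r\ell-g'$. So $(S_\lambda M)_\sigma=0$ by Lemma 5.1, and Proposition 3.2 applies.

For sharpness take $s=1$, all $b_i=0$ and all $a_j=1$. If $r=2$ and $d\ge2$, then $\sigma=0$ and the cokernel of $\bar\theta_0$ is dual to $S_\lambda k^3\neq0$. If $r=3$ and $d=0$, then $\sigma=1$. The cokernel is then dual to the space of linear relations among $16$ linear forms in $11$ variables, which has dimension $5$. ∎

**Proof of Theorem C.** Resolve $\mathcal O_Z$ on $G\times\operatorname{Spec}P$ by the Koszul complex $\bigwedge^\bullet(E\otimes Q^*)$. By Lemma 2.3, the numerator of the multigraded Hilbert series of $\mathsf N$ is the equivariant Euler characteristic
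$$\sum_j(-1)^j\chi\Big(G,\ \textstyle\bigwedge^j(E\otimes Q^*)\otimes Q\otimes(E^*-U^*)\Big).$$
Give $F$ and $E$ the characters $\sum u_i$ and $\sum v_j$. The Atiyah–Bott fixed point formula evaluates this Euler characteristic as $K(u,v)$, which is therefore a Laurent polynomial.

The resolution of $\mathsf N$ specializes to one of $N$. So $N$ has Hilbert series $\sum c_mz^m/(1-z)^{n+1}$, and $\dim N_0=\omega$. Therefore
$$\dim W=\omega-\dim\ker\bar\theta_0.$$
By (6) and (8), the kernel is zero unless $d=0$ and $\dim X=1$. In that case $r\ge2$, because plane curves are excluded. By Propositions 3.2 and 4.2, the kernel is zero unless $\ell=3$, when it has dimension one. Finally, $\ell=3$ means that $\varphi$ is a linear $3\times3$ matrix and $n=5$. ∎

**Proof of Corollary D.** The module $\mathsf N$ is unchanged by transposition, and Lemma 2.3 and (5) hold for all $p,q$. So $\operatorname{Tor}_1^P(\mathsf N,R)=0$ and $\omega=\dim N_0$ also hold when $p>q$.

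(1) Tensoring (4) with $R$ gives an exact sequence
$$H^0(Z,Q\otimes Q^*)\otimes_PR\to (M/IM)\otimes F^*\to(M/IM)\otimes E^*\to N\to0.$$
The summand of (5) indexed by $\nu$ has lowest degree
$$b_1-b_r+\sum_{i=1}^s\nu_i(a_i-b_{p+1-i}).$$
This is positive, by the hypothesis and because all $\nu_i\ge1$. So in degree zero, the image of the first map is the line spanned by the identity. Thus
$$\omega=\Lambda-\sum_j\dim(IM)_{a_j}+\sum_i\dim(IM)_{b_i},\qquad \Lambda:=1+\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}.$$

For $q\le p$, the map $\varphi$ is injective and $\Lambda=\lambda_c$. For $q>p$, the equality $\Lambda=\lambda_c+K_3+\dots+K_c$ is the known computation of $\dim\operatorname{Ext}^1_R(M,M)_0$ [KM, Theorems 3.9(iii), 3.11 and Remark 3.10(ii)].

It remains to identify the correction term. An $(s+1)$-minor involving column $j$ has degree at least
$$a_j-b_r+\sum_{i=1}^s(a_i-b_{r+i})>a_j-b_1.$$
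So only minors all of whose columns satisfy $a_j<m$ contribute to $(IF)_m$. Hence $(IM)_{b_i}=0$ for all $i$, and $(IM)_{a_j}=0$ for $j\le s+1$. For $j\ge s+2$, the map $(I^{(j)}M^{(j)})_{a_j}\to(IM)_{a_j}$ is surjective.

This map is also injective. Otherwise, a nontrivial $k$-linear combination of later columns of degree $a_j$ would lie, modulo $IF$, in the submodule generated by the first $j$ columns. After column operations, some column would have all its entries in $I$. By Laplace expansion and Nakayama's lemma, $I$ would be generated by the minors of the other $q-1$ columns. This contradicts $\operatorname{ht}I=g$. So the correction term is $\kappa$.

(2) Since $a_{s+1}\le a_q$, this hypothesis implies that of (1). It says that $IF$ vanishes in degrees $\le a_q$, so $\kappa=0$.

If $q>p$, the Buchsbaum–Rim complex shows that $\ker\varphi$ is generated in degrees at least $a_1+\dots+a_{p+1}-\sum b_i$. By the hypothesis and $a_1>b_p$, this exceeds $a_q$. So in all cases $\varphi$ is injective in degrees $\le a_q$, and $\omega=\Lambda=\lambda_c$. ∎
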